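\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{inner}{Theorem}
\newenvironment{mthm}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{Optimal Artificial Noise Generation\\ for Covert Wireless Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter (Alice) wishes to reach a receiver (Bob) in $n$ uses of a Gaussian channel without being noticed by $N$ collaborating wardens placed uniformly in a unit square. Friendly nodes, which form a Poisson process of density $m$, can be switched on to generate noise. Soltani, Goeckel, Towsley, Bash and Guha analyzed the rule that switches on the node closest to each warden. We determine the order of the covert throughput in their model over all switching rules and all codes, for every $m\ge1$, $N\ge1$ and path-loss exponent $\gamma\ge2$. For $\gamma>2$, their throughput $m^{\gamma/2}\sqrt n/N^\gamma$ is optimal if $N=O(\sqrt m)$. Otherwise it can be increased by a power of $N^2/m$, and the optimal law changes form at $\gamma=1+\sqrt5$. For $\gamma=2$, we prove the converse that they left open for their rule, and show that a different rule does better: when $m\ge N^{1+\delta}$, the optimum is $m\sqrt n/(N^2\log N\log\log N)$ instead of $m\sqrt n/(N^2\log^2N)$. We also find the optimal order for all $m,N,\gamma$ when friendly nodes may lower their powers.
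\end{abstract}

\section{Introduction}
Encryption conceals what a message says, but not that it was sent. Covert communication aims at the second kind of protection. On additive white Gaussian noise channels it obeys a square root law: Alice can send on the order of $\sqrt n$ bits to Bob in $n$ channel uses, and no more, without alerting a warden \cite{bash,bloch}.

Soltani et al.\ \cite{soltani,soltani14} asked how much a surrounding network can add. They took friendly nodes of density $m$ and $N=o(m/\log m)$ collaborating wardens, and switched on the friendly node closest to each warden. This \emph{closest-node rule} delivers on the order of $\min\{n,\Lambda\sqrt n\}$ bits, where
\begin{equation}\label{eq:old}
\Lambda=\frac{m^{\gamma/2}}{N^{\gamma}}\quad(\gamma>2),\qquad \Lambda=\frac{m}{N^2\log^2N}\quad(\gamma=2).
\end{equation}
Their converse covers all switching rules only for one warden and $\gamma>2$. Their other converses assume the closest-node rule, and for many wardens with $\gamma=2$ they leave a matching converse open. They suggest that the rule is optimal or nearly so.

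Related work has mostly addressed other models. Interference whose power is unknown to the warden can give a positive covert rate \cite{sobers}. Poisson fields of interferers were studied in \cite{he}, and jammer selection against one warden under fading in \cite{zheng,yeom}. Several wardens appear in work on routing \cite{sheikh}, on ad hoc networks \cite{cho}, and on fusion of energy measurements with one jammer \cite{arghavani}. To our knowledge, \eqref{eq:old} has remained the best result in the model of \cite{soltani}.

In this paper, we find the optimal order of the throughput in that model, with no restriction on the switching rule and no relation between $m$ and $N$. For $\gamma>2$, the value in \eqref{eq:old} is optimal exactly when $N=O(\sqrt m)$. For example, if $\gamma=4$ and $\sqrt m\le N\le m^2$, the optimal $\Lambda$ is $(m/N^2)^{2/3}$, whereas \eqref{eq:old} reads $(m/N^2)^2$. For $\gamma=2$, we show that \eqref{eq:old} is tight for the closest-node rule, but that it is not optimal once $N\to\infty$.

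The closest-node rule loses for two reasons. First, the jammers of wardens near Bob produce most of Bob's noise, although those wardens hear Alice only weakly. It is better to let them share a few jammers. Second, when $\gamma=2$, noise from many nodes accumulates, so a warden near Alice should be surrounded by many jammers. Weighing the harm done to an adversary against that done to the receiver is the basic idea of cooperative jamming \cite{tekin}, and it underlies the selection rule of \cite{yeom}. A silent region around Bob was proposed in \cite[Sec.~V-B]{soltani}. Our contribution is the optimal arrangement across all distance scales, with a converse for every arrangement. The coding arguments follow \cite{bash,soltani}.

Section~\ref{sec:model} gives the model and reduces the problem to geometry. Section~\ref{sec:single} treats one warden, and Section~\ref{sec:multi} contains the main results. Section~\ref{sec:dis} examines the assumptions, including those of fixed jamming power and independent noise. Section~\ref{sec:con} concludes.

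\section{System Model, Definitions, and Metrics}\label{sec:model}
\subsection{System Model}
Alice and Bob are at $a=(0,\frac12)$ and $b=(1,\frac12)$. The set $W$ of wardens consists of $N\ge1$ independent uniform points of $Q=[0,1]^2$. The friendly nodes form an independent Poisson process $\Phi$ of density $m\ge1$ in the plane. All locations are public. Throughout, $\gamma\ge2$ is fixed and $\alpha=\gamma/2$.

An \emph{allocation} assigns a power $p_f\in[0,1]$ to each $f\in\Phi$. It is public, may depend on all locations, and is the same whether or not Alice transmits. It is \emph{on--off} if $p_f\in\{0,1\}$, which is the setting of \cite{soltani}. Nodes with $p_f>0$ are \emph{active}. The noise power at a point $z$ is
\[
\sigma^2(z)=1+\sum_{f\in\Phi}p_f|z-f|^{-\gamma},
\]
and we require $\sigma^2(b)<\infty$. We have set the thermal noise powers and the peak jamming power to one. Other fixed values change $\sigma^2$ by a bounded factor.

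If Alice sends $X\in\mathbb R^n$, a receiver at $z\in W\cup\{b\}$ observes $|z-a|^{-\alpha}X$ plus white Gaussian noise of variance $\sigma^2(z)$. As in the analysis of \cite[Sec.~IV]{soltani}, the noises at different wardens are independent given the locations. Section~\ref{sec:common} discusses this assumption.

\subsection{Definitions}
Alice has a uniformly distributed message. She shares with Bob a secret key of unlimited length, and her code may depend on the locations. The wardens pool their observations to test $H_0$ ($X=0$) against $H_1$ (she transmits). Fix $\epsilon,\zeta>0$ with $2\epsilon+\zeta<1$. All error probabilities are averaged over the locations.

\begin{definition}[Throughput]
A scheme is covert if every test has $(\mathbb P_{\rm FA}+\mathbb P_{\rm MD})/2\ge\frac12-\epsilon$, where $\mathbb P_{\rm FA}$ and $\mathbb P_{\rm MD}$ are the false alarm and missed detection probabilities. It is reliable if Bob errs with probability at most $\zeta$. For a given class of allocations, $L^*$ is the largest number of bits carried by a covert and reliable scheme.
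\end{definition}

\begin{definition}[Gain]
A class of allocations has gain $\Lambda=\Lambda(m,N)$ if there are $c,C>0$, independent of $n,m,N$, such that
\begin{equation}\label{eq:gain}
c\,n\log_2\Big(1+\frac{\Lambda}{\sqrt n}\Big)-C\ \le\ L^*\ \le\ C\,n\log_2\Big(1+\frac{\Lambda}{\sqrt n}\Big)+C .
\end{equation}
\end{definition}
In particular, $L^*=\Theta(\Lambda\sqrt n)$ whenever $\Lambda\sqrt n\to\infty$ and $\Lambda=O(\sqrt n)$.

We write $\lesssim,\gtrsim,\asymp$ for bounds up to constant factors. A bound holds \emph{typically} if, for each $\eta>0$, it holds with probability at least $1-\eta$ with constants depending only on $\gamma$ and $\eta$. Each proof uses a bounded number of such events, and we work on their intersection. Finally, $D(z,s)$ is the disk with center $z$ and radius $s$, and
\[
\ell(t)=\ln(e+t),\qquad \lambda=\ell(N),\qquad x=N^2/m .
\]

\subsection{A Geometric Metric}
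For an allocation, define
\[
B=\sigma^2(b),\qquad G=\sum_{w\in W}\frac{|w-a|^{-\gamma}}{\sigma^2(w)},\qquad J=BG .
\]
Thus $J$ is the wardens' combined signal-to-noise ratio (SNR) divided by Bob's.

\begin{lemma}[Appendix A]\label{lem:code}
If some rule for choosing an allocation in the class typically gives $J\lesssim1/\Lambda$, then the lower bound in \eqref{eq:gain} holds. The rule may depend on $\eta$. If typically all allocations in the class have $J\gtrsim1/\Lambda$, then the upper bound holds.
\end{lemma}

A \emph{scale} is a number $r=\frac34 2^{-j}$ with $j\ge0$ an integer. Sums over $r$ are over scales. For $o\in\{a,b\}$, let $A_o(r)=\{z:r/2<|z-o|\le r\}$. A warden is on the \emph{side} of the nearer terminal $o$, and his scale is the unique $r=r(w)$ with $w\in A_o(r)$. Typically every warden is at distance $\gtrsim N^{-1/2}$ from both terminals, and $A_o(r)$ contains $O(Nr^2)$ wardens on average. Hence, for any fixed function $g\ge0$, Markov's inequality shows that typically
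\begin{equation}\label{eq:count}
\sum_{w\text{ on }o\text{'s side}}g(r(w))\lesssim N\sum_{r\gtrsim N^{-1/2}}r^2g(r).
\end{equation}
In particular,
\begin{equation}\label{eq:total}
\sum_{w\in W}|w-o|^{-\gamma}\lesssim\begin{cases}N^\alpha,&\gamma>2,\\ N\lambda,&\gamma=2.\end{cases}
\end{equation}

\subsection{Tools for Achievability}
A \emph{design} is a finite family $T$ of \emph{targets} in $D(b,2)\setminus\{b\}$, with weights $q_t>0$, chosen as a function of $W$ only. Weights equal one unless stated otherwise. We switch on the friendly node closest to each target. Define
\[
U(w)=\max_{T'}\sum_{t\in T'}\frac{q_t}{(|w-t|+m^{-1/2})^{\gamma}},\qquad
\hat B=\sum_{t\in T}\frac{q_t}{|t-b|^{\gamma}},\qquad
\hat G=\sum_{w\in W}\frac{|w-a|^{-\gamma}}{U(w)},
\]
where $T'$ ranges over the $m^{-1/2}$-separated subfamilies of $T$.

\begin{lemma}[Appendix B]\label{lem:design}
Each design yields an allocation that typically has $J\lesssim\hat B\hat G$. The allocation is on--off if all weights equal one.
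\end{lemma}

We use three building blocks, whose properties are checked in Appendix C.
\begin{itemize}
\item A single target $t$ gives $1/U(w)\lesssim(|w-t|^\gamma+m^{-\alpha})/q_t$.
\item For $K\ge1$, the \emph{$K$-grid} on $A_o(r)$ is $A_o(r)\cap h\mathbb Z^2$ with $h=r/(10\sqrt K)$. It has $\asymp K$ points, and each $w\in A_o(r)$ is within $4h$ of one of them. If $\gamma=2$, it gives
\begin{equation}\label{eq:grid}
U(w)\gtrsim\mu\,\ell(\mu r^2)\quad\text{on }A_o(r),\qquad\text{where }\mu=\min\{K/r^2,m\}.
\end{equation}
\item The \emph{cluster} $\mathcal C(z,\rho)$ is $D(z,\rho)\cap(z+m^{-1/2}\mathbb Z^2)$. It has $\asymp1+m\rho^2$ points. If $\gamma=2$, it gives
\begin{equation}\label{eq:cluster}
U(w)\gtrsim m\,\ell(m\rho^2)\quad\text{on }D(z,\rho).
\end{equation}
\end{itemize}

\subsection{Tools for the Converse}
\begin{lemma}[Appendix D]\label{lem:sets}
For each $\eta>0$ there is $C_0\ge1$ such that the following holds with probability at least $1-\eta$. For each $o\in\{a,b\}$ and each scale $r\ge N^{-1/2}/2$, there is an $N^{-1/2}$-separated set $V_o(r)\subset W$, determined by $W$, such that $|V_o(r)|\ge Nr^2/C_0$ and $r/C_0\le|w-o|\le C_0r$ for all $w\in V_o(r)$.
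\end{lemma}

Each warden belongs to $O(1)$ of these sets, so we may add up their contributions to $G$. A disk of radius $s$ contains at most $(1+2s\sqrt N)^2$ points of an $N^{-1/2}$-separated set $V$. Hence $|V_o(r)|\asymp Nr^2$. Summing over dyadic shells also gives, for any point $f$,
\begin{equation}\label{eq:pack}
\sum_{w\in V:\ \rho\le|w-f|\le R}|w-f|^{-\gamma}\lesssim
\begin{cases}\rho^{-\gamma}+N\rho^{2-\gamma},&\gamma>2,\\ \rho^{-2}+N\ell(R/\rho),&\gamma=2.\end{cases}
\end{equation}

Call a warden $w$ \emph{regular} if $|\Phi\cap D(w,s)|\le\theta ms^2$ for all $s>0$. By scaling and the strong law of large numbers, the probability that this fails, given $W$, is a number $\epsilon_\theta$ that depends only on $\theta$ and tends to zero as $\theta\to\infty$. We take $\theta$ large in terms of $\eta$. The $i$th closest node to a regular warden is at distance at least $\sqrt{i/(\theta m)}$. Therefore
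\begin{equation}\label{eq:reg}
\text{any $k$ nodes contribute}\ \lesssim\begin{cases}m^\alpha,&\gamma>2,\\ m\ell(k),&\gamma=2\end{cases}\quad\text{to the noise of a regular warden.}
\end{equation}
Call $V_o(r)$ \emph{good} if at least half of its members are regular. Applying Markov's inequality twice shows that, for any nonnegative weights on the scales fixed in advance, the good sets carry at least half of the total weight with probability at least $1-4\epsilon_\theta$. With equal weights, we find that typically
\begin{equation}\label{eq:regsum}
\sum_{w\text{ regular}}|w-a|^{-2}\gtrsim N\lambda .
\end{equation}

Finally, let $\mathcal S(r)=\{z:r/(2C_0)\le|z-b|\le2C_0r\}$. Each point lies in $O(1)$ of these shells. If $f\notin\mathcal S(r)$ and $w\in V_b(r)$, then $|f-w|\ge|f-b|/2$. Hence
\begin{equation}\label{eq:shell}
\sigma^2(w)\le2^\gamma B+\sum_{f\in\Phi\cap\mathcal S(r)}p_f|w-f|^{-\gamma},\qquad w\in V_b(r).
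\end{equation}
The next lemma says that jammers that are sparser than the wardens do no better than a grid, wherever they are placed.

\begin{lemma}[Appendix E]\label{lem:sparse}
On the event of Lemma~\ref{lem:sets}, consider any on--off allocation, and let $k_r$ be the number of active nodes in $\mathcal S(r)$. Then $\sum_rk_rr^{-\gamma}\lesssim B$. If $r\ge N^{-1/2}/2$ and $k_r\le c_0Nr^2$, where $c_0=1/(18C_0)$, then
\[
\sum_{w\in V_b(r)}\frac1{\sigma^2(w)}\gtrsim
\begin{cases}Nr^2/\big(B+(k_r/r^2)^\alpha\big),&\gamma>2,\\ Nr^2/\big(B\,\ell(k_r)\big),&\gamma=2.\end{cases}
\]
\end{lemma}

\section{Single Warden Scenario}\label{sec:single}
We first remove the restriction on the switching rule from \cite[Theorem 1.2]{soltani}. The achievability, and the on--off converse for $\gamma>2$, are due to \cite{soltani}.

\begin{mthm}{1.1}
For $N=1$ and $\gamma\ge2$, both on--off allocations and general allocations have gain $m^{\gamma/2}$.
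\end{mthm}
\begin{proof}
\emph{(Achievability)} Take $T=W$. Typically $\hat B\lesssim1$ and $\hat G\lesssim m^{-\alpha}$.

\emph{(Converse)} If $w$ is regular, every node satisfies $|f-b|\le|f-w|+\frac32\lesssim\sqrt m\,|f-w|$. Thus, for every allocation,
\begin{equation}\label{eq:compare}
\sigma^2(w)\lesssim m^\alpha B\qquad\text{for regular }w.
\end{equation}
The warden is typically regular, so $J\gtrsim m^{-\alpha}$. Apply Lemma~\ref{lem:code}.
\end{proof}

\section{Multiple Collaborating Wardens Scenario}\label{sec:multi}
\subsection{$\gamma>2$}
\begin{mthm}{2.1}\label{th:main}
Let $\gamma=2\alpha>2$ and $x=N^2/m$. The gain of on--off allocations is $\Lambda=x^{-\alpha}$ if $m\ge N^2$, and $\Lambda=(m/N)^\alpha$ if $m\le N^{1-1/\alpha}$. For $N^{1-1/\alpha}\le m\le N^2$ it is
\begin{equation}\label{eq:main}
\Lambda=\begin{cases}
m^{\alpha-1}N^{1-\alpha-1/\alpha},&\gamma<1+\sqrt5,\ \ m\le N^{2-1/\alpha},\\
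x^{-\alpha(2-\alpha)},&\gamma<1+\sqrt5,\ \ m\ge N^{2-1/\alpha},\\
x^{-\alpha/(\alpha+1)}\,\ell(\min\{x,N^\alpha/x\})^{-\alpha},&\gamma=1+\sqrt5,\\
x^{-\alpha/(\alpha+1)},&\gamma>1+\sqrt5 .
\end{cases}
\end{equation}
\end{mthm}
Each entry of \eqref{eq:main} is $\gtrsim1/x$. The improvement over \eqref{eq:old} in this range is therefore at least of order $x^{\alpha-1}$.

\begin{proof}
Fix a noise budget $\bar B\in[1,N^\alpha]$ for Bob, and put
\[
r_-=\bar B^{-1/\gamma},\qquad r_+=\min\{1,(N/\bar B)^{1/(\gamma-2)}\}.
\]
One jammer at distance $r_-$ from Bob exhausts the budget. If $\bar B\ge N$, the budget pays for one jammer per warden beyond distance $r_+$. Since $N^{-1/2}\le r_-\le r_+$, the set $\mathcal R$ of scales in $(r_-/2,r_+]$ is nonempty, and Lemma~\ref{lem:sets} applies to them. Define
\[
\beta=1+\alpha-\alpha^2,\qquad\kappa=\frac{2\beta}{1+\alpha},\qquad
Z=\sum_{r\in\mathcal R}r^\kappa,\qquad\Psi=N\bar B^{1-\alpha}Z^{1+\alpha}.
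\]
We show that typically
\begin{align}
J&\lesssim\bar B(N/m)^\alpha+\Psi&&\text{for a suitable on--off allocation},\label{eq:up}\\
J&\gtrsim\min\{\bar B(N/m)^\alpha,\Psi\}&&\text{for all on--off allocations},\label{eq:low}
\end{align}
and then choose $\bar B$.

\emph{(Achievability)}

\textbf{Construction:} For each $r\in\mathcal R$, place a $K_r$-grid on $A_b(r)$, where
\[
K_r=\max\{1,\bar Br^{\gamma+\kappa}/Z\}.
\]
If $\bar B\ge N$, add a target at each warden on Alice's side, and at each warden on Bob's side whose scale exceeds $r_+$. If $\bar B<N$, so that $r_+=1$, add instead a target at $a$, and a $\bar Br^{1/\alpha}$-grid on $A_a(r)$ for each scale with $\bar Br^{1/\alpha}\ge1$.

\textbf{Analysis:} \emph{(Noise at Bob)} The grids around Bob contribute $\lesssim\sum_{\mathcal R}K_rr^{-\gamma}\lesssim r_-^{-\gamma}+\bar B=2\bar B$ to $\hat B$. If $\bar B\ge N$, the other targets contribute $\lesssim Nr_+^{2-\gamma}=\bar B$ by \eqref{eq:count}. If $\bar B<N$, there are $O(\bar B)$ other targets, all at distance at least $1/4$ from Bob. Thus $\hat B\lesssim\bar B$.

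\emph{(SNR at the wardens)} We have $1/U(w)\lesssim\operatorname{dist}(w,T)^\gamma+m^{-\alpha}$. By \eqref{eq:total}, the terms $m^{-\alpha}$ contribute $\lesssim(N/m)^\alpha$ to $\hat G$. We bound the distance terms with \eqref{eq:count}. Wardens on Bob's side with scale in $\mathcal R$ contribute
\[
\lesssim N\sum_{r\in\mathcal R}r^2\Big(\frac{r^2}{K_r}\Big)^{\alpha}
\le N\bar B^{-\alpha}Z^\alpha\sum_{r\in\mathcal R}r^{2\beta-\alpha\kappa}=\frac{\Psi}{\bar B},
\]
because $2\beta-\alpha\kappa=\kappa$. Wardens closer to Bob are within $O(r_-)$ of the smallest grid. They contribute $\lesssim Nr_-^{2+\gamma}=N\bar B^{-\alpha}r_-^{2\beta}\lesssim\Psi/\bar B$, since $Z\gtrsim r_-^\kappa$.

If $\bar B\ge N$, all remaining wardens are targets. If $\bar B<N$, a warden at scale $r$ on Alice's side has $\operatorname{dist}(w,T)^\gamma\lesssim r^\gamma(\bar Br^{1/\alpha})^{-\alpha}$. This follows from the grid if there is one, and from the target at $a$ otherwise. These wardens contribute $\lesssim N\bar B^{-\alpha}\sum_rr\lesssim\Psi/\bar B$, since now $Z\gtrsim1$. Lemma~\ref{lem:design} gives \eqref{eq:up}.

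\emph{(Converse)} Typically the warden closest to Alice is regular and lies within $O(N^{-1/2})$ of her. By \eqref{eq:reg}, every allocation then has
\begin{equation}\label{eq:nearest}
G\gtrsim(N/m)^\alpha .
\end{equation}
This proves \eqref{eq:low} if $B\ge c\bar B$, for any constant $c\in(0,1]$. Suppose that $B<c\bar B$. For $r\in\mathcal R$,
\[
k_r\lesssim Br^\gamma\le c\bar Br_+^{\gamma-2}r^2\le cNr^2 .
\]
Thus, for small $c$, Lemma~\ref{lem:sparse} applies to every $r\in\mathcal R$. Put $u_r=\max\{k_rr^{-\gamma},B^{1/\alpha}r^{2-\gamma}\}$. Then $B+(k_r/r^2)^\alpha\le2(u_rr^{\gamma-2})^\alpha$, and
\[
\sum_{r\in\mathcal R}u_r\lesssim B+B^{1/\alpha}r_-^{2-\gamma}\le2B^{1/\alpha}\bar B^{1-1/\alpha}.
\]
Lemma~\ref{lem:sparse} and H\"older's inequality give
\[
G\gtrsim N\sum_{r\in\mathcal R}r^{2\beta}u_r^{-\alpha}\ge\frac{NZ^{1+\alpha}}{(\sum_{r\in\mathcal R}u_r)^\alpha}\gtrsim\frac{NZ^{1+\alpha}}{B\,\bar B^{\alpha-1}}=\frac\Psi B .
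\]
This proves \eqref{eq:low}.

\emph{(Number of Covert Bits)} Suppose that $m\ge N^2$. The design $T=W$ gives $J\lesssim x^\alpha$ by \eqref{eq:total}. For $\bar B=N^\alpha$ we have $\Psi\asymp1$, so \eqref{eq:low} gives $J\gtrsim x^\alpha$.

Suppose that $m\le N^{1-1/\alpha}$. For $\bar B=1$ we have $\Psi\asymp N\le(N/m)^\alpha$. Now \eqref{eq:up} and \eqref{eq:nearest} match, since $B\ge1$.

In the remaining range we balance the two terms. The sum $Z$ is of order $r_+^\kappa$, $\ell(r_+/r_-)$ or $r_-^\kappa$ according as $\beta$ is positive, zero or negative. These cases correspond to $\gamma$ below, at or above $1+\sqrt5$. With $\ell_0=\ell(\min\{x,N^\alpha/x\})$, the orders of $\Psi$ and our choices of $\bar B$ are as follows, in the order of the rows of \eqref{eq:main}:
\[
\begin{array}{l|l|l}
\text{case}&\text{order of }\Psi&\text{choice of }\bar B\\ \hline
\beta>0,\ \bar B\le N&N\bar B^{1-\alpha}&mN^{1/\alpha-1}\\
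\beta>0,\ \bar B\ge N&(N^\alpha/\bar B)^{(2-\alpha)/(\alpha-1)}&N^\alpha x^{-\alpha(\alpha-1)}\\
\beta=0&N\bar B^{-1/\alpha}\ell(\min\{\bar B,N^\alpha/\bar B\})^{1+\alpha}&N^\alpha\min\{1,\ell_0^\alpha/x\}\\
\beta<0&N\bar B^{-1/\alpha}&N^\alpha x^{-\alpha^2/(\alpha+1)}
\end{array}
\]
In each row, $\bar B$ lies in the required interval and $\bar B(N/m)^\alpha\asymp\Psi\asymp1/\Lambda$. In the third row we use $\alpha-1=1/\alpha=\alpha/(\alpha+1)$ and $\ell(\min\{\bar B,N^\alpha/\bar B\})\asymp\ell_0$. Lemma~\ref{lem:code} completes the proof.
\end{proof}

\subsection{$\gamma=2$}
\begin{mthm}{2.2}\label{th:two}
Let $\gamma=2$, $\lambda=\ell(N)$ and $y=\min\{N,m/(N\lambda)\}$. The gain of on--off allocations is
\[
\Lambda=\begin{cases}
\dfrac{m}{N^2\,\ell(y)\,\ell(\ell(y))},&m\ge N\lambda,\\[2ex]
\ell(m/\lambda)/N,&\lambda\le m\le N\lambda,\\
m/(N\lambda),&m\le\lambda .
\end{cases}
\]
\end{mthm}
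If $N\to\infty$ and $m\ge N^{1+\delta}$ for a fixed $\delta>0$, this is of order $m/(N^2\log N\log\log N)$.

\begin{proof}
\emph{(Achievability)}

\textbf{Construction:} For $1\le K\le m$, define a \emph{background} design $T_K$. At each scale $r>K^{-1/4}/2$, it has a $\lceil Kr\rceil$-grid on $A_a(r)$ and a $\lceil Kr^3\rceil$-grid on $A_b(r)$. Wardens on Alice's side at scales $r\le K^{-1/4}/2$ are called \emph{inner}.

If $m\ge N\lambda$, take $T_K$ with $K=N$, and put $s=N\lambda/m$. Add a target at each warden on Bob's side whose scale exceeds $s$. Around each warden $w$ on Alice's side, at scale $r$, add the cluster $\mathcal C(w,\rho_r)$ with $\rho_r=\frac14\min\{1,(mr)^{-1/2}\}$.

If $m\le N\lambda$, take $T_K$ with $K=\max\{1,m/\lambda\}$. Add the cluster $\mathcal C(a,\rho)$ with $\rho=\frac14\sqrt{K/m}$.

\textbf{Analysis:} \emph{(Background)} The design $T_K$ contributes $\lesssim K\sum_rr\lesssim K$ to $\hat B$. On Bob's side, it gives $U\gtrsim Kr\ell(K)$ at scale $r$. This is \eqref{eq:grid} if $r>K^{-1/4}/2$. For smaller $r$ it holds because the grid at scale $3/4$ gives $U\gtrsim K$ throughout $Q$. On Alice's side, \eqref{eq:grid} gives $1/U\lesssim(r/K+1/m)/\ell(K)$ at each of the $O(\ell(K))$ scales $r>K^{-1/4}/2$. By \eqref{eq:count}, the wardens that are not inner and have scale at most $s$ contribute
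\begin{equation}\label{eq:bg}
\lesssim\frac{Ns}{K\ell(K)}+\frac Nm
\end{equation}
to $\hat G$, for any given $s\le1$.

\emph{(Case $m\ge N\lambda$)} Only scales $r\gtrsim N^{-1/2}$ are occupied, and for these $m\rho_r^2\asymp1/r$. The clusters therefore add $\lesssim N\sum_rr\lesssim N$ to $\hat B$. The single targets occupy $O(\ell(y))$ scales and add $\lesssim N\ell(y)$ by \eqref{eq:count}. Thus $\hat B\lesssim N\ell(y)$.

The bound \eqref{eq:bg} is $\lesssim N/m$, and the wardens with single targets also contribute $\lesssim N/m$. The remaining wardens are on Alice's side. By \eqref{eq:cluster} and \eqref{eq:count}, they contribute $\lesssim(N/m)\sum1/\ell(1/r)$, summed over their scales. There are $O(\lambda)$ inner scales, and each has $\ell(1/r)\gtrsim\lambda$. The other remaining scales satisfy $r\gtrsim\max\{s,N^{-1/4}\}\ge1/y$, so they give a harmonic sum of order at most $\ell(\ell(y))$. Thus $\hat G\lesssim(N/m)\ell(\ell(y))$, as required.

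\emph{(Case $m\le N\lambda$)} Here $\hat B\lesssim K$. By \eqref{eq:cluster} and \eqref{eq:total}, the wardens in $D(a,\rho)$ contribute $\lesssim N\lambda/(m\ell(K))$ to $\hat G$. The cluster has $\asymp K$ points, so an inner warden outside $D(a,\rho)$ has $U(w)\gtrsim K|w-a|^{-2}$. These wardens contribute $\lesssim NK^{-3/2}$. The rest are covered by \eqref{eq:bg} with $s=1$. Since $1/K\le\lambda/m$ and $\ell(K)\le\lambda$, the first contribution dominates. Therefore
\begin{equation}\label{eq:mid}
J\lesssim\frac{N\lambda K}{m\,\ell(K)}\asymp\frac1\Lambda .
\end{equation}

\emph{(Converse)} At most $9B$ active nodes lie in $D(b,3)$. The nodes outside this disk contribute at most $4B$ at any warden. By \eqref{eq:reg}, a regular warden has $\sigma^2(w)\lesssim B+m\ell(B)$. With \eqref{eq:regsum}, this gives
\begin{equation}\label{eq:loud}
J\gtrsim N\lambda\min\Big\{1,\frac{B}{m\,\ell(B)}\Big\},
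\end{equation}
and the right side is nondecreasing in $B$.

\emph{(Case $m\le N\lambda$)} Let $K=\max\{1,m/\lambda\}\le N$, and let $c\le1$ be a small constant. If $B\ge cK$, then \eqref{eq:loud} matches \eqref{eq:mid}. If $B<cK$, then $K=m/\lambda$ and $k_{3/4}\lesssim cK\le cN$. Lemma~\ref{lem:sparse} with $r=3/4$ gives $J\gtrsim N/\ell(K)$, as required.

\emph{(Case $m\ge N\lambda$)} Let $\mathcal R$ be the set of scales $r>y^{-1/4}/2$, so that $|\mathcal R|\asymp\ell(y)$. Since $m\ge N\lambda y$, we have $1/\Lambda\lesssim N/(\lambda\sqrt y)$. If $k_r\le c_0Nr^2$ for some $r\in\mathcal R$, then Lemma~\ref{lem:sparse} gives $J\gtrsim Nr^2/\lambda\gtrsim1/\Lambda$. Otherwise
\begin{equation}\label{eq:Blow}
B\gtrsim\sum_{r\in\mathcal R}k_rr^{-2}\gtrsim N\ell(y).
\end{equation}
If $B\ge N\ell(y)^2$, then \eqref{eq:loud} gives $J\gtrsim\min\{N\lambda,N^2\ell(y)^2/m\}\gtrsim1/\Lambda$. So assume \eqref{eq:Blow} and $B\le N\ell(y)^2$.

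Take $r\in\mathcal R$ with $V_a(r)$ good, and let $V$ be its set of regular members. Then $|V|\asymp Nr^2$. We bound the average of $\sigma^2(w)$ over $w\in V$ in three parts.
\begin{itemize}
\item Let $n_w$ count the active nodes at distance less than $N^{-1/2}/2$ from $w$. These sets of nodes are disjoint, so $\sum_{w\in V}n_w\le9B$. By \eqref{eq:reg} and the concavity of $\ell$, their average contribution is
\[
\lesssim m\,\ell(9B/|V|)\lesssim m\big[\ell(1/r)+\ell(\ell(y))\big].
\]
\item By \eqref{eq:pack}, the other active nodes in $D(b,3)$ contribute on average
\[
\lesssim BN\lambda/|V|\lesssim N\lambda\,\ell(y)^2\sqrt y\lesssim m.
\]
\item Thermal noise and the nodes outside $D(b,3)$ contribute $\lesssim B\lesssim m$.
\end{itemize}
Put $\omega_r=1/[\ell(1/r)+\ell(\ell(y))]$. By Jensen's inequality, $V$ contributes $\gtrsim(N/m)\omega_r$ to $G$. The weights $\omega_r$ do not depend on the allocation, so typically the good sets carry half of their sum. Hence
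\[
G\gtrsim\frac Nm\sum_{r\in\mathcal R}\omega_r\asymp\frac Nm\sum_{j=1}^{|\mathcal R|}\frac1{j+\ell(\ell(y))}\asymp\frac Nm\,\ell(\ell(y)).
\]
Together with \eqref{eq:Blow}, this gives $J\gtrsim1/\Lambda$.
\end{proof}

The same tools give the converse left open after \cite[Theorem 2.2]{soltani}, when it is read as a statement about the closest-node rule.

\begin{mthm}{2.3}\label{th:closest}
If $\gamma=2$ and $m\ge N\lambda$, the closest-node rule has gain $m/(N^2\lambda^2)$.
\end{mthm}
\begin{proof}
\emph{(Achievability)} Apply Lemma~\ref{lem:design} and \eqref{eq:total} to $T=W$.

\emph{(Converse)} Let $f_w$ be the node closest to $w$, and let $\xi_w=\sqrt m\,|f_w-w|$. We first show that typically $B\gtrsim N\lambda$. This is trivial for bounded $N$. The condition $|f_w-w|<N^{-1/2}/(4C_0)$ fails with probability at most $\exp(-\pi\lambda/(16C_0^2))$, which is small for large $N$. As with regularity, for at least half of the scales it then holds for half of $V_b(r)$. The corresponding nodes $f_w$ are distinct and lie in $\mathcal S(r)$. Thus $k_r\gtrsim Nr^2$ for $\gtrsim\lambda$ scales, and $B\gtrsim N\lambda$.

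Next, if $w$ is regular and $v\in W$, then $|w-f_v|\ge(\theta m)^{-1/2}$. The triangle inequality gives
\[
|w-f_v|^{-2}\lesssim(1+\xi_v)^2\min\{m,|w-v|^{-2}\}.
\]
Given the position of $w$, the mean of $\sigma^2(w)\mathbf 1\{w\text{ regular}\}$ is therefore $\lesssim m+N\ell(m)\lesssim m$. As in \eqref{eq:total}, typically $\sum_{w\text{ regular}}|w-a|^{-2}\sigma^2(w)\lesssim mN\lambda$. The Cauchy--Schwarz inequality and \eqref{eq:regsum} give $G\gtrsim N\lambda/m$.
\end{proof}

\section{Discussion}\label{sec:dis}
\subsection{Assumption of On--Off Jamming}
Allowing the friendly nodes to lower their powers improves \eqref{eq:old} polynomially even when $N\le\sqrt m$.

\begin{mthm}{3.1}[Appendix F]\label{th:power}
Let $M=\min\{m,N\}$. The gain of general allocations is given by
\[
\frac1\Lambda=\begin{cases}
\dfrac{N\lambda}{m}+\dfrac{N^2}{m+N\ell(m)},&\gamma=2,\\[2ex]
m^{-\alpha}(N^\alpha+NM),&\gamma>2,\ \gamma\ne4,\\
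m^{-2}\big(N^2+NM\ell(M)^2\big),&\gamma=4 .
\end{cases}
\]
\end{mthm}
In the range $N=o(m/\log m)$ of \cite{soltani}, the gain is $m^{\gamma/2}/N^2$ for $2\le\gamma<4$, it is $m^2/(N\lambda)^2$ for $\gamma=4$, and it is $(m/N)^{\gamma/2}$ for $\gamma>4$. It is attained by the nodes closest to the wardens, with powers proportional to $(|w-b|/|w-a|)^{\gamma/2}$.

\subsection{Assumption of Independent Noise at the Wardens}\label{sec:common}
If all wardens hear the same waveform from a jammer, they can try to cancel it, as a multi-antenna eavesdropper does with artificial noise \cite{goel}. For $z\in\mathbb R^2$, let $g_z=(|w-z|^{-\alpha})_{w\in W}$. In this \emph{common-waveform model}, the wardens' noise has covariance
\[
\Sigma=I+\sum_fp_fg_fg_f^{\mathsf T}
\]
instead of the diagonal covariance used above and in \cite{soltani}.

\begin{mthm}{3.2}[Appendix G]\label{th:common}
Fix $\gamma>2$ and $\delta>0$, on which the constants may depend. In the common-waveform model, the gain of on--off allocations is $\max\{1,m^{\gamma/2}/N^\gamma\}$ if $N\le m^{1-\delta}$. It is $N^{-\gamma/2}$, the same as without jamming, if $N\ge m^{1+\delta}$.
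\end{mthm}
Thus the threshold $N\asymp\sqrt m$ persists in this model, although the law beyond it is different. The proof relies on the gains being real and free of random phases. We do not determine the order in this model for $\gamma=2$ or for $N=m^{1+o(1)}$.

\subsection{Assumption of Known Warden Locations}
An alternative in \cite[Sec.~V-B]{soltani} silences a disk of fixed radius $\iota$ around Bob and activates the other nodes at random. It was conjectured there to achieve the gain $m^{\gamma/2-1}/N^\gamma$. If $N\to\infty$, then with probability tending to one some warden lies in $D(b,\iota/2)$. His noise power is at most $2^\gamma B$, so $J\gtrsim1$. The conjecture therefore fails whenever $N$ and the conjectured gain both tend to infinity.

\subsection{Assumption of a Static Allocation}
Our converses also hold when the allocation changes between channel uses according to a public schedule (see Appendix A). They do not cover powers that are hidden from the wardens, which is the setting of \cite{sobers}.

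\section{Conclusion}\label{sec:con}
We have determined the covert throughput of the model of \cite{soltani}, up to constant factors, for all $m,N\ge1$ and $\gamma\ge2$, with and without power control. Among on--off rules, the throughput \eqref{eq:old} of the closest-node rule is optimal only for $N=O(\sqrt m)$ when $\gamma>2$, and only for bounded $N$ when $\gamma=2$. The leading constants and the remaining cases of the common-waveform model are open.

\appendix
\paragraph*{\textbf{A. Proof of Lemma~\ref{lem:code}}}
Given the locations, the wardens whiten their noise and project onto the direction of Alice's signal. This yields the sufficient statistic $Y=\sqrt G\,X+\mathcal N(0,I_n)$.

For the lower bound, let the key be a codebook of $2^L$ words with independent $\mathcal N(0,P)$ entries, where $P=\epsilon/(G\sqrt n)$. The relative entropy of the law of $Y$ under $H_1$ with respect to its law under $H_0$ is $\frac n2(PG-\ln(1+PG))\le\epsilon^2/4$. Pinsker's inequality gives covertness for every set of locations.

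Bob's SNR is $s=\epsilon/(J\sqrt n)$. He confuses two given codewords $X,X'$ with probability at most $\exp(-\|X-X'\|^2/(8B))$, whose mean is $(1+s/2)^{-n/2}$. With probability at least $1-\zeta/2$ we have $s\ge c\Lambda/\sqrt n$. By the union bound, the scheme is reliable if $2^L(1+c\Lambda/(2\sqrt n))^{-n/2}\le\zeta/2$. This gives the lower bound in \eqref{eq:gain}.

For the upper bound, put $\eta=(1-2\epsilon-\zeta)/3$, $\tau=12/\eta$ and $E=G\|X\|^2$. Let the wardens choose $H_1$ when $\|Y\|^2>n+\tau\sqrt n$. Given $X$ and the locations, $\|Y\|^2$ has mean $n+E$ and variance $2n+4E$. By Chebyshev's inequality, $\mathbb P_{\rm FA}\le2/\tau^2$, and a word with $E\ge2\tau\sqrt n$ is missed with probability at most $2/\tau^2+8/\tau$. Covertness thus forces
\[
\mathbb P(E<2\tau\sqrt n\mid H_1)\ge1-2\epsilon-\eta .
\]
Also, $J\ge c/\Lambda$ with probability at least $1-\eta$. Hence, with probability at least $\eta$, Bob decodes correctly and $\|X\|^2/B=E/J\le C\Lambda\sqrt n$.

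Replace $X$ by zero whenever the last inequality fails. The modified code obeys this energy constraint and is decoded correctly with probability at least $\eta$. Fano's inequality and the Gaussian capacity bound, conditioned on the key and the locations, give
\[
\eta L\le1+\frac n2\log_2(1+C\Lambda/\sqrt n).
\]
For a public schedule, the same proof applies with $E=\sum_iG_iX_i^2$, because $\sum_iX_i^2/B_i\le E/\min_iJ_i$.

\paragraph*{\textbf{B. Proof of Lemma~\ref{lem:design}}}
The product $\hat B\hat G$ is unchanged when all weights are rescaled. So assume that $\max q_t=1$, which implies $\hat B\ge2^{-\gamma}$. For a point $t$, let $f_t$ be the closest node and $\xi_t=\sqrt m\,|f_t-t|$. Given $W$, each $\pi\xi_t^2$ is exponential with mean one. Put $p_f=\max\{q_t:t\in T,\ f_t=f\}$, and $p_f=0$ if no target selects $f$.

Since $|f_t-b|\ge\xi_bm^{-1/2}$, we have $|t-b|\le|f_t-b|(1+\xi_t/\xi_b)$. Typically $\xi_b\ge c$, and then
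\[
B\le1+\sum_tq_t|t-b|^{-\gamma}(1+\xi_t/c)^\gamma .
\]
The right side has conditional mean $\lesssim\hat B$.

Fix $w$, let $T'$ attain $U(w)$, and let $U_t$ be the term of $t\in T'$ in $U(w)$. The triangle inequality gives $p_{f_t}|w-f_t|^{-\gamma}\ge U_t(1+\xi_t)^{-\gamma}$. Several targets may select one node $f$, but separation gives
\[
\sum_{t\in T':f_t=f}(1+\xi_t)^{-3}\le\sum_{t\in T'}(1+\sqrt m\,|t-f|)^{-3}\lesssim1 .
\]
Hence $\sigma^2(w)\gtrsim\sum_{t\in T'}U_t(1+\xi_t)^{-\gamma-3}$. By the Cauchy--Schwarz inequality,
\[
\frac1{\sigma^2(w)}\lesssim\frac{1}{U(w)^2}\sum_{t\in T'}U_t(1+\xi_t)^{\gamma+3}.
\]
Thus $\mathbb E[G\mid W]\lesssim\hat G$. Markov's inequality, applied to $B$ and to $G$, completes the proof.

\paragraph*{\textbf{C. Proofs of \eqref{eq:grid} and \eqref{eq:cluster}}}
If $w\in A_o(r)$ and $s\le r/2$, then $D(w,s)\cap A_o(r)$ contains an open disk of radius $s/4$. Taking $s=4h$ shows that a grid point lies within $4h$ of $w$. For $\gamma=2$, this point alone gives $U(w)\gtrsim\mu$, which proves \eqref{eq:grid} when $\mu r^2$ is bounded.

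Otherwise, pass to the sublattice of spacing $h'=h\lceil1/(h\sqrt m)\rceil\asymp\mu^{-1/2}$, which is $m^{-1/2}$-separated. For $4h'\le s\le r/2$, it has $\gtrsim\mu s^2$ points in $D(w,s)\cap A_o(r)$. Hence
\[
U(w)\gtrsim\int_{4h'}^{r/2}\mu s^2\cdot s^{-3}\,ds\asymp\mu\,\ell(\mu r^2).
\]
The same argument with $D(z,\rho)$ in place of $A_o(r)$ proves \eqref{eq:cluster}.

\paragraph*{\textbf{D. Proof of Lemma~\ref{lem:sets}}}
Let $M_0$ be large, and suppose first that $Nr^2\ge M_0$. The set $Q\cap A_o(r)$ contains an open disk of radius $r/4$. It therefore contains $k\asymp Nr^2$ squares of side $N^{-1/2}$ at mutual distances at least $N^{-1/2}$. Each square contains a warden with probability at least $1/2$, and these events are pairwise negatively correlated. By Chebyshev's inequality, fewer than $k/4$ squares are occupied with probability at most $16/k$. These probabilities sum to $O(1/M_0)$ over the scales. Form $V_o(r)$ by taking one warden from each occupied square.

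For $1/4\le Nr^2<M_0$, let $V_o(r)$ consist of the warden closest to $o$. His distance from $o$ is typically $\asymp N^{-1/2}$. Choosing first $M_0$ and then $C_0$ large proves the lemma.

\paragraph*{\textbf{E. Proof of Lemma~\ref{lem:sparse}}}
Each active node in $\mathcal S(r)$ contributes $\gtrsim r^{-\gamma}$ to $B$, and the shells have bounded overlap. This proves the first claim. If $k_r=0$, the second claim follows from \eqref{eq:shell}.

Otherwise, put $\rho=r\sqrt{c_0/k_r}\ge N^{-1/2}$. Remove from $V_b(r)$ all wardens within distance $\rho$ of an active node in $\mathcal S(r)$. At most $9k_rN\rho^2=9c_0Nr^2\le|V_b(r)|/2$ wardens are removed. Apply \eqref{eq:pack} with $R=3C_0r$ to each of the $k_r$ nodes. By \eqref{eq:shell}, the average of $\sigma^2(w)$ over the remaining wardens is
\[
\lesssim B+k_r\rho^{2-\gamma}r^{-2}\asymp B+(k_r/r^2)^\alpha\qquad(\gamma>2),
\]
and it is $\lesssim B+k_rr^{-2}\ell(k_r)\lesssim B\ell(k_r)$ for $\gamma=2$. Jensen's inequality completes the proof.

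\paragraph*{\textbf{F. Proof of Theorem~\ref{th:power}}}
\emph{(Achievability)} Let $F(M)=M\sum_{r\ge M^{-1/2}/2}r^{2-\alpha}$. This is of order $M$, $M\ell(M)$ or $M^{\alpha/2}$ according as $\gamma<4$, $\gamma=4$ or $\gamma>4$.

Suppose that $\gamma>2$ and $m\ge N$, or that $\gamma=2$ and $m\ge N\lambda$. Take $T=W$ with $q_w=(|w-b|/|w-a|)^\alpha$. By \eqref{eq:count},
\[
\hat B=\sum_w(|w-a||w-b|)^{-\alpha}\lesssim F(N),\qquad\hat G\le m^{-\alpha}\hat B .
\]
Thus $J\lesssim m^{-\alpha}F(N)^2\lesssim1/\Lambda$.

Suppose that $\gamma>2$ and $m\le N$. At each scale $r\ge m^{-1/2}/2$, place $\lceil mr^2\rceil$-grids on $A_a(r)$ and $A_b(r)$, with weights $r^{-\alpha}$ and $r^\alpha$ respectively. Add a target at $a$ with weight $F(m)$. Then $\hat B\lesssim F(m)$. Wardens at these scales contribute $\lesssim m^{-\alpha}(N/m)F(m)$ to $\hat G$. So do the wardens closer to Bob, who lie within $O(m^{-1/2})$ of the smallest grid. By \eqref{eq:total}, the wardens closer to Alice contribute $\lesssim m^{-\alpha}N^\alpha/F(m)$. Thus
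\[
J\lesssim m^{-\alpha}\big(N^\alpha+(N/m)F(m)^2\big)\lesssim1/\Lambda .
\]

Suppose that $\gamma=2$ and $m\le N\lambda$, so that $m\lesssim N\ell(m)$. Take the background $T_K$ with $K=\sqrt m$, and add a target at $a$ with weight $K$. Then $\hat B\lesssim K$. The inner wardens contribute $\lesssim NK^{-3/2}+N\lambda/(mK)$ to $\hat G$, and \eqref{eq:bg} with $s=1$ covers the rest. Thus $J\lesssim N/\ell(m)+N\lambda/m\lesssim1/\Lambda$.

\emph{(Converse)} The first term of $1/\Lambda$ is a lower bound on $J$ by \eqref{eq:nearest} if $\gamma>2$, and by \eqref{eq:compare} and \eqref{eq:regsum} if $\gamma=2$. For the second term, put
\[
D_0=m^\alpha+Nm^{\alpha-1}\asymp m^\alpha N/M\quad(\gamma>2),\qquad D_0=m+N\ell(m)\quad(\gamma=2).
\]
Let $V$ be the set of regular members of a good $V_b(r)$. By \eqref{eq:pack} with $\rho=(\theta m)^{-1/2}$, each node $f\in\mathcal S(r)$ satisfies $\sum_{w\in V}|w-f|^{-\gamma}\lesssim D_0$. Let $B_r$ be Bob's noise from the nodes in $\mathcal S(r)$. Then $\sum_rB_r\lesssim B$, and these nodes have total power $\lesssim B_rr^\gamma$. By \eqref{eq:shell} and the Cauchy--Schwarz inequality,
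\[
\sum_{w\in V}\frac1{\sigma^2(w)}\gtrsim\frac{N^2r^4}{Nr^2B+D_0B_rr^\gamma}.
\]
Typically $V_b(3/4)$ is good. Since $D_0\ge N$, it gives $J\gtrsim N^2/D_0$, which suffices for $\gamma\ne4$.

For $\gamma=4$, sum over the good scales $r\ge M^{-1/2}/2$, of which there are typically $\gtrsim\ell(M)$. The Cauchy--Schwarz inequality gives
\[
G\gtrsim\frac{N^2\ell(M)^2}{\sum_r(NBr^{-2}+D_0B_r)}\gtrsim\frac{N^2\ell(M)^2}{(NM+D_0)B}.
\]
Since $NM\le D_0$, this is the required bound.

\paragraph*{\textbf{G. Proof of Theorem~\ref{th:common}}}
Lemma~\ref{lem:code} holds, with the same proof, for $G=g_a^{\mathsf T}\Sigma^{-1}g_a$. For on--off allocations and any real coefficients $\chi_f$ on finitely many active nodes, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
G=\max_{v\ne0}\frac{\langle v,g_a\rangle^2}{v^{\mathsf T}\Sigma v}\le\sum_f\chi_f^2+\Big\|g_a-\sum_f\chi_fg_f\Big\|^2 .
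\end{equation}
Taking $v$ to be a coordinate vector shows that $G\ge|w-a|^{-\gamma}/\sigma^2(w)$ for each $w$. In particular, \eqref{eq:nearest} still holds. Fix an integer $\nu\ge\alpha/\delta$. Let $\mathcal P$ be the space of polynomials in two variables of degree less than $\nu$, and let $d=\dim\mathcal P$.

\emph{(Converse, $N\le m^{1-\delta}$)} Let $w$ be the warden closest to Bob. If an active node lies within $2|w-b|$ of Bob, then $B\gtrsim N^\alpha$, and \eqref{eq:nearest} gives $J\gtrsim x^\alpha$. Otherwise $\sigma^2(w)\le2^\gamma B$, and $J\gtrsim1$.

\emph{(Achievability, $N\le m^{1-\delta}$)} We first obtain $J\lesssim1$. If $m$ is bounded, so is $N$, and no jamming is needed. For large $m$, activate the $d$ nodes closest to Alice. Almost surely there are unique coefficients $\chi_f$ with $\sum_f\chi_fP(f)=P(a)$ for all $P\in\mathcal P$. By scaling, their law does not depend on $m$. Typically, then, $\sum\chi_f^2\lesssim1$, and these nodes lie within $O(m^{-1/2})$ of Alice. Hence $B\lesssim1$. For large $m$, this distance is less than half the distance from Alice to any warden.

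Taylor expansion of $z\mapsto|w-z|^{-\alpha}$ at $a$ bounds coordinate $w$ of $g_a-\sum\chi_fg_f$ by $O(m^{-\nu/2}|w-a|^{-\alpha-\nu})$. By \eqref{eq:count} and \eqref{eq:dual}, $G\lesssim1+m^{-\nu}N^{\alpha+\nu}\lesssim1$.

It remains to obtain $J\lesssim x^\alpha$ when $x$ is below a small constant. Use the closest-node rule, and put $\rho_w=|w-f_w|$. Appendix B and \eqref{eq:total} give $B\lesssim N^\alpha$. Typically the wardens are at mutual distances $\gtrsim1/N$. Markov's inequality, restricted to pairs at such distances, shows that typically
\[
\mathcal E=\sum_{v\ne w}\frac{(\rho_v+\rho_w)^\gamma}{|v-w|^\gamma}\lesssim m^{-\alpha}N^2N^{\gamma-2}=x^\alpha .
\]
For small $x$ we thus have $\mathcal E\le4^{-\gamma}$. Then the nodes $f_w$ are distinct, and $|w-f_v|\ge|w-v|/2$ for $v\ne w$. Let $\Delta$ be the matrix with zero diagonal and entries $\Delta_{wv}=(\rho_w/|w-f_v|)^\alpha$. Its Frobenius norm is at most $(2^\gamma\mathcal E)^{1/2}\le1/2$. The equation $\sum_v\chi_vg_{f_v}=g_a$ is equivalent to $(I+\Delta)\chi=(\rho_w^\alpha|w-a|^{-\alpha})_w$, and so has a solution. By \eqref{eq:dual}, Markov's inequality and \eqref{eq:total},
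\[
G\le\|\chi\|^2\le4\sum_w\rho_w^\gamma|w-a|^{-\gamma}\lesssim(N/m)^\alpha .
\]

\emph{(Case $N\ge m^{1+\delta}$)} Without jamming, $J\lesssim N^\alpha$ by \eqref{eq:total}. For bounded $N$, the converse follows from \eqref{eq:nearest}. For large $N$, let $R$ be the distance from Alice to her $(d+2)$nd closest warden. Typically $R\asymp N^{-1/2}$. Given $R\le1/2$, the $d+1$ closer wardens are independent and uniform in a half-disk of radius $R$.

Take a unit vector $v$, supported on these wardens, with $\sum_wv_wP(w)=0$ for all $P\in\mathcal P$. A basis of $\mathcal P$ and the function $|z-a|^{-\alpha}$ are linearly independent and real-analytic on the open half-disk. Their evaluation matrix at the $d+1$ wardens is therefore almost surely nonsingular. It follows that $v$ is unique up to sign and $\langle v,g_a\rangle\ne0$. By scaling, the law of $R^\alpha|\langle v,g_a\rangle|$ is fixed, so typically $\langle v,g_a\rangle^2\gtrsim N^\alpha$.

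Typically every node has $|f-a|\gtrsim m^{-1/2}$. For large $N$ this implies $|f-a|\ge2R$, and it also gives $|f-b|\lesssim\sqrt m\,|f-a|$. Taylor expansion of $z\mapsto|z-f|^{-\alpha}$ at $a$ yields
\[
\langle v,g_f\rangle^2\lesssim N^{-\nu}|f-a|^{-\gamma-2\nu}\lesssim N^{-\nu}m^{\alpha+\nu}|f-b|^{-\gamma}\le|f-b|^{-\gamma}.
\]
Hence $v^{\mathsf T}\Sigma v\lesssim B$ for every allocation, and \eqref{eq:dual} gives $J\gtrsim N^\alpha$.

\end{document}
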